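\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,mathrsfs,amssymb,enumerate,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\Hor}{\mathscr H_{\rm or}}
\DeclareMathOperator{\Err}{Err}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\cav}{cav}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{prop}[theorem]{\sc Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\sc Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\numberwithin{equation}{section}

\begin{document}

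\title[Stochastic homogenization of oriented HJ equations]{Stochastic homogenization of oriented HJ equations:\\ the optimal convergence exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the optimal convergence exponent in the homogenization theorem of Davini, Saona and Ziliotto for nonconvex, noncoercive Hamilton--Jacobi equations with oriented dynamics. Their rate $(\eps|\ln\eps|)^{1/2}$ concerns linear initial data. We show that the error, uniformly over Lipschitz data, is of order at most $\eps^{1/2}$ in dimension one and $(\eps|\ln\eps|)^{1/4}$ in higher dimensions. No max-min formula is assumed, and independence is required in one direction only. Both exponents are optimal. In every dimension $d\ge2$ we construct an oriented differential game with finite range of dependence whose error is almost surely $\eps^{1/4+o(1)}$.
\end{abstract}

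\maketitle

\section{Introduction}

This paper is about the speed at which the solutions of the random Hamilton--Jacobi (HJ) equation
\begin{equation}\label{HJe}\tag{HJ$_\eps$}
\partial_tu^\eps+H\Big(\frac x\eps,D_xu^\eps,\omega\Big)=0\quad\text{in }(0,+\infty)\times\R^d,\qquad u^\eps(0,\cdot)=g,
\end{equation}
approach their deterministic limit as $\eps\to0^+$. The Hamiltonian is Lipschitz, stationary and \emph{oriented}, which means that it decreases at a definite rate along a fixed direction $e$ of the momentum. It is therefore not coercive, and it need not be convex.

Davini, Saona and Ziliotto \cite{DSZ} proved that \eqref{HJe} homogenizes when $H$ comes from a differential game with oriented dynamics and a running cost with finite range of dependence. For linear $g$ they obtained the rate $(\eps|\ln\eps|)^{1/2}$, while for other data their theorem is qualitative. We make it quantitative for all Lipschitz data and for a larger class of Hamiltonians (Theorem~\ref{thm:upper}). The rate is $\eps^{1/2}$ if $d=1$ and $(\eps|\ln\eps|)^{1/4}$ if $d\ge2$. Our main contribution is that the exponent $1/4$ cannot be improved in any dimension $d\ge2$, even under all the hypotheses of \cite{DSZ} (Theorem~\ref{thm:lower}). Thus linear data determine the effective equation, but a datum as simple as $|x_1-1|$ can converge with half their exponent. We do not know whether the logarithm in our upper bound is needed.
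\smallskip

Stochastic homogenization for convex coercive Hamiltonians is due to Souganidis \cite{Sou} and to Rezakhanlou and Tarver \cite{RT}. Without convexity it can fail \cite{Zil,FS}. Under finite range of dependence, Armstrong, Cardaliaguet and Souganidis \cite{ACS} proved one-sided error estimates for a class of level-set convex Hamiltonians, with any exponents below $1/5$ and $1/8$, the second under an additional condition on the law. Nonconvex Hamiltonians that are homogeneous or have star-shaped sublevel sets are treated in \cite{AC,FS}, and a central limit theorem in dimension one is proved under structural conditions in \cite{Rez}. The discrete counterpart of \cite{DSZ} is due to Garnier and Ziliotto \cite{GZ}.

The usual passage from a cell problem to general data turns an exponent $\alpha$ into $\alpha/(1+2\alpha)$. This is how the exponent $1/3$ of Capuzzo-Dolcetta and Ishii \cite{CDI} arises in the periodic case, and the same conversion appears in \cite{ACS}. From $\alpha=1/2$ it produces $1/4$, so our upper bound for $d\ge2$ is the one these works suggest. Our results show that, for oriented Hamiltonians, this loss is absent if $d=1$ and unavoidable if $d\ge2$.
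\smallskip

The upper bound for $d\ge2$ combines known ideas. We treat linear data by the martingale and subadditivity arguments of \cite{DSZ,GZ}, which go back to first-passage percolation \cite{Kes,Ale}, with a barrier in place of the analysis of trajectories. We then argue as in the error estimates for monotone schemes \cite{CL}, which requires no gradient bound on $u^\eps$. For $d=1$ we build a test function by taking successive concave envelopes. Related constructions occur in the pathwise theory of Lions and Souganidis \cite{LS}. We control its size through a fact from isotonic regression \cite{BBBB}: taking the concave envelope is a Hilbert space projection.

The lower bound uses the \emph{energy} $E=\partial_tu$. Since the environment does not depend on time, the Legendre transform of a solution with respect to $t$ is a supersolution of a stationary equation for each $E$, and it is concave in $E$. We choose $H$ so that these equations are essentially transport equations, whose transversal velocity oscillates rapidly with $E$. At a fixed energy the random cost averages to zero. Concavity, however, allows one to switch between nearby energies at a small price, and so to select the better of two paths at regular intervals. This use of concavity is akin to splitting in games with incomplete information \cite{AM,Car}. Over a time $N=1/\eps$ one can afford about $N^{1/2}$ selections, each worth about $N^{1/4}$, which gives the error $\eps N^{3/4}=\eps^{1/4}$.
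\smallskip

Section~\ref{sec:results} contains the assumptions and the statements. The deterministic reductions are in Section~\ref{sec:reduction} and the concentration estimates in Section~\ref{sec:conc}. Theorems~\ref{thm:upper} and~\ref{thm:lower} are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}. Appendix~\ref{app:pde} collects the PDE facts we use, and Appendix~\ref{app:game} writes our examples as differential games.

\section{Assumptions and main results}\label{sec:results}

Solutions, subsolutions and supersolutions are continuous and understood in the viscosity sense. We write $r_+=\max\{r,0\}$. Let $(\Omega,\F,\PP)$ be a probability space and let $H\colon\R^d\times\R^d\times\Omega\to\R$ be jointly measurable. We call $H$ \emph{stationary} if the law of $H(\cdot+y,\cdot)$ does not depend on $y\in\R^d$. The variable $\omega$ is usually omitted.

\begin{definition}
Let $\beta,\delta,\rho>0$. A stationary $H$ belongs to $\Hor(\beta,\delta,\rho)$ if there is $e\in\mathbb S^{d-1}$ such that, for all $\omega\in\Omega$ and $x,y,p,q\in\R^d$,
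\begin{itemize}
\item[(H1)] $|H(x,p)|\le\beta(1+|p|)$;
\item[(H2)] $|H(x,p)-H(x,q)|\le\beta|p-q|$;
\item[(H3)] $|H(x,p)-H(y,p)|\le\beta|x-y|$;
\item[(O)] $H(x,p+se)\le H(x,p)-\delta s$ for all $s\ge0$;
\end{itemize}
and if the $\sigma$-algebras
\[
\F_r\coloneqq\sigma\big(H(x,p):\langle x,e\rangle\le r,\ p\in\R^d\big),\qquad
\G_r\coloneqq\sigma\big(H(x,p):\langle x,e\rangle\ge r,\ p\in\R^d\big)
\]
satisfy
\begin{itemize}
\item[(FR)] $\F_r$ and $\G_{r+\rho}$ are independent for every $r\in\R$.
\end{itemize}
\end{definition}

The main theorem of \cite{DSZ} concerns the Hamiltonians
\begin{equation}\label{game}\tag{H}
H(x,p,\omega)=\max_{b\in B}\min_{a\in A}\big\{-\ell(x,a,b,\omega)-\langle f(a,b),p\rangle\big\}.
\end{equation}
Here $A,B$ are compact subsets of a Euclidean space, and $f$ is continuous with $\langle f,e\rangle\ge\delta$. The cost $\ell$ is stationary, bounded, uniformly continuous and uniformly Lipschitz in $x$, and its restrictions to any two subsets of $\R^d$ at distance at least $\rho$ are independent. We call these \emph{oriented game Hamiltonians}. They clearly belong to $\Hor$ for suitable constants. So do the two further families treated in \cite{DSZ}. The first consists of limits of such Hamiltonians with uniform constants, and (O) and (FR) pass to the limit. The second consists of the functions $G(x,\pi(p),\omega)+\langle p,v\rangle$ with $\pi$ linear and $\pi(v)=0\ne v$, for which one takes $e=-v/|v|$.

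Given an effective Hamiltonian $\ol H$, let $\ol u$ be the solution of
\begin{equation}\label{eff}
\partial_t\ol u+\ol H(D_x\ol u)=0\quad\text{in }(0,+\infty)\times\R^d,\qquad\ol u(0,\cdot)=g.
\end{equation}
For fixed $L,R\ge1$ we set
\[
\Err_\eps\coloneqq\sup_{\Lip(g)\le L}\ \sup_{0\le t\le R,\ |x|\le R}|u^\eps(t,x)-\ol u(t,x)|,
\qquad
r_d(\eps)\coloneqq\begin{cases}\eps^{1/2}&\text{if }d=1,\\ (\eps|\ln\eps|)^{1/4}&\text{if }d\ge2.\end{cases}
\]

\begin{theorem}\label{thm:upper}
Let $H\in\Hor(\beta,\delta,\rho)$. There is a deterministic $\ol H\colon\R^d\to\R$ satisfying {\rm(H1)--(H2)} and, for all $L,R\ge1$, a constant $K=K(d,\beta,\delta,\rho,L,R)$ such that
\begin{equation}\label{main}
\PP\Big(\Err_\eps\ge K\big(r_d(\eps)+\lambda\sqrt\eps\,\big)\Big)\le2\exp(-\lambda^2)\qquad\text{for all }0<\eps\le1/2,\ \lambda\ge0.
\end{equation}
Almost surely, for all sufficiently small $\eps$, we have $\Err_\eps\le Kr_d(\eps)$ if $d\ge2$, and $\Err_\eps\le K(\eps\ln|\ln\eps|)^{1/2}$ if $d=1$. In particular, on an event of probability one, $u^\eps\to\ol u$ locally uniformly for every uniformly continuous $g$.
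\end{theorem}

For $d=1$ the rate $\eps^{1/2}$ is attained by a linear equation, see Remark~\ref{rem:1d}. Our second result deals with the other dimensions.

\begin{theorem}\label{thm:lower}
Let $d\ge2$ and $g(x)\coloneqq|x_1-1|$. There are $c,\eps_0>0$, depending only on $d$, for which the following holds.
\begin{enumerate}[\rm(i)]
\item For every $0<\eps\le\eps_0$ there is $H\in\Hor(3,2/3,1)$ such that
\[
\PP\big(u^\eps(1,0)-\ol u(1,0)\ge c\,\eps^{1/4}\big)\ge1-2\exp\big(-c\,\eps^{-1/2}\big).
\]
\item Let $\varpi$ be any positive function with $\varpi(\eps)\to0$ as $\eps\to0^+$. There is a single $H\in\Hor(3,2/3,1)$ such that, almost surely,
\[
\liminf_{\eps\to0^+}\frac{u^\eps(1,0)-\ol u(1,0)}{\eps^{1/4}|\ln\eps|^{-1}}\ge c
\qquad\text{and}\qquad
\limsup_{\eps\to0^+}\frac{u^\eps(1,0)-\ol u(1,0)}{\eps^{1/4}\,\varpi(\eps)}=+\infty.
\]
\end{enumerate}
All these Hamiltonians are oriented game Hamiltonians with range of dependence $1$, with $\langle f,e_1\rangle\ge1/3$, and with $\|f\|_\infty$, $\|\ell\|_\infty$ and the Lipschitz constant of $\ell$ in $x$ bounded by an absolute constant.
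\end{theorem}

\begin{remark}
In case (ii), the two theorems give $u^\eps(1,0)-\ol u(1,0)=\eps^{1/4+o(1)}$ almost surely. For $d\ge2$, the best rate that depends only on the structural constants lies between $\eps^{1/4}$ and $(\eps|\ln\eps|)^{1/4}$. We leave this logarithmic gap open.
\end{remark}

\section{Reduction arguments}\label{sec:reduction}

In this section $H$ and $\ol H=\ol H(p)$ are deterministic and satisfy (H1)--(H3). Let $S_t$ be the solution semigroup of \eqref{HJe} with $\eps=1$, and $\ol S_t$ that of \eqref{eff}. We use the properties (P1)--(P3) listed in Appendix~\ref{app:pde}. In particular, if $\Lip(g)\le L$, then $S_tg$ and $\ol S_tg$ are Lipschitz in $t$ with constant $L'\coloneqq\beta(1+L)$. Until the end of Section~\ref{sec:upper}, constants $C$ depend only on $d,\beta,\delta,\rho,L$. We set
\[
\mathcal E_N\coloneqq\sup\big\{|S_tg(x)-\ol S_tg(x)|:\ \Lip(g)\le L,\ 0\le t\le N,\ |x|\le N\big\}.
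\]
The rescaling $g\mapsto g(\eps\,\cdot)/\eps$ preserves Lipschitz constants, so
\begin{equation}\label{scaling}
\Err_\eps=\eps\,\mathcal E_{R/\eps}.
\end{equation}
The substitution
\begin{equation}\label{flip}
u\mapsto-u,\qquad H(x,p)\mapsto-H(x,-p)
\end{equation}
maps solutions to solutions and preserves all our assumptions. It will therefore be enough to bound $S_tg-\ol S_tg$ from above.

\subsection{From linear to Lipschitz data}
For $\theta\in\R^d$ and $0<\tau\le N$, put
\[
u_\theta(t,x)\coloneqq S_t\langle\theta,\cdot\rangle(x)-\langle\theta,x\rangle,\qquad
\mathcal L_{\tau,N}\coloneqq\sup_{|\theta|\le L,\ |x|\le(1+\beta)N}\big|u_\theta(\tau,x)+\tau\ol H(\theta)\big|.
\]

\begin{prop}\label{prop:transfer}
For $0<\tau\le N$ we have $\mathcal E_N\le C\sqrt{N\tau}+(N/\tau)\,\mathcal L_{\tau,N}$.
\end{prop}

\begin{proof}
Let $\Lip(g)\le L$, $u(t,\cdot)\coloneqq S_tg$, $\ol u(t,\cdot)\coloneqq\ol S_tg$ and $a\coloneqq\sqrt{N\tau}\ge\tau$. Define
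\[
w(t,x)\coloneqq\min_{s\ge0,\ y\in\R^d}\Big\{\ol u(s,y)+\frac{|t-s|^2+|x-y|^2}{2a}\Big\}.
\]
Since $\ol u$ is Lipschitz, $\ol u-Ca\le w\le\ol u$. For integers $0\le k\le N/\tau$ let
\[
m_k\coloneqq\max\big\{(u-w)(k\tau,x):|x|\le N+\beta(N-k\tau)\big\},
\]
so that $m_0\le Ca$. Take $t=(k+1)\tau\le N$ and $|x|\le N+\beta(N-t)$, and let $(s,y)$ be a minimizer for $w(t,x)$.

If $s=0$, comparison with the competitor $(t,y)$ gives $t\le2L'a$. Hence $(u-w)(t,x)\le2L't+Ca\le Ca$.

If $s>0$, set $q\coloneqq(t-s)/a$ and $\theta\coloneqq(x-y)/a$. Then $(q,\theta)$ is in the subdifferential of $\ol u$ at $(s,y)$, so $|\theta|\le L$ and $q+\ol H(\theta)\ge0$. Using $(s,y)$ as a competitor for $w(k\tau,z)$, we obtain
\[
u(k\tau,z)\le m_k+w(t,x)-q\tau+\langle\theta,z-x\rangle+\frac{(1+\beta^2)\tau^2}{2a}\qquad\text{for }|z-x|\le\beta\tau.
\]
The right-hand side is affine in $z$. By Lemma~\ref{lem:cone},
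\[
(u-w)(t,x)\le m_k-q\tau+u_\theta(\tau,x)+C\tau^2/a\le m_k+\mathcal L_{\tau,N}+C\tau^2/a.
\]

By induction, $m_k\le Ca+(N/\tau)(\mathcal L_{\tau,N}+C\tau^2/a)$ for all $k$. Since $w\le\ol u$ and $N\tau/a=a$, this is the required bound on $u-\ol u$ at the times $k\tau$. Intermediate times add at most $2L'\tau\le Ca$. We conclude by \eqref{flip}.
\end{proof}

\subsection{Dimension one}\label{sec:red1}
Let $d=1$ and suppose that $H$ and $\ol H$ satisfy (O) with $e=1$. For $E\in\R$, define $P(x,E)$ and $\ol P(E)$ by $E+H(x,P(x,E))=0=E+\ol H(\ol P(E))$. Then
\begin{equation}\label{invert}
E+H(x,p)\le0\iff p\ge P(x,E),\qquad E+\ol H(p)\ge0\iff p\le\ol P(E).
\end{equation}
Set $\xi\coloneqq P-\ol P$, $J\coloneqq[-L'-1,L'+1]$ and $X\coloneqq(1+\beta)N+1$.

\begin{prop}\label{prop:red1}
Let $w(x,E)$ be continuous on $[-X,X]\times J$ and strictly concave in $E$. Assume that $\partial_xw$ exists, is continuous, and satisfies $\partial_xw<\xi$. Then
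\[
S_tg(x)-\ol S_tg(x)\le2\|w\|_\infty+L^2/2\qquad\text{whenever }\Lip(g)\le L,\ 0\le t\le N,\ |x|\le N.
\]
\end{prop}

\begin{proof}
Let $u,\ol u$ be as in the previous proof, and let $\Psi(x,z)\coloneqq\max_{E\in J}\{Ez+w(x,E)\}$. The maximizer is unique, hence continuous in $(x,z)$. Therefore $\Psi$ is $C^1$, the maximizer equals $\partial_z\Psi$, and
\begin{equation}\label{Psi}
\partial_x\Psi<\xi(x,\partial_z\Psi),\qquad\Psi(x,z)\ge(L'+1)|z|-\|w\|_\infty,\qquad\Psi(x,0)\le\|w\|_\infty.
\end{equation}
Take a nondecreasing $\vartheta\in C^1((-\infty,X))$ that vanishes on $(-\infty,X-1]$ and tends to $+\infty$ at $X$. By (H2), the function $\tilde u\coloneqq u-\vartheta(\beta t+x)-\vartheta(\beta t-x)$ is a subsolution in the interior of $\Delta\coloneqq\{t\ge0,\ \beta t+|x|<X\}$. It equals $u$ on $[0,N]\times[-N,N]$. Consider
\[
\Theta(t,x,s,y)\coloneqq\tilde u(t,x)-\ol u(s,y)-\Psi(x,t-s)-\tfrac12(x-y)^2\qquad\text{on }\Delta\times[0,+\infty)\times\R.
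\]
We have $u(t,x)-\ol u(s,y)\le L'(t+s)+L|x-y|$. Together with \eqref{Psi}, this shows that $\Theta$ attains its maximum, say at $(t,x,s,y)$.

Suppose that $t,s>0$, and let $E\coloneqq\partial_z\Psi(x,t-s)$. By \eqref{invert}, the two viscosity inequalities read
\[
\partial_x\Psi(x,t-s)+x-y\ge P(x,E),\qquad x-y\le\ol P(E).
\]
Their difference contradicts \eqref{Psi}. Hence $ts=0$, so $t+s=|t-s|$ and $\max\Theta\le\|w\|_\infty+L^2/2$. Evaluating $\Theta$ on the diagonal gives the assertion.
\end{proof}

\section{Probabilistic concentration}\label{sec:conc}

We adapt the martingale argument of \cite[Section 4]{DSZ} to the class $\Hor$ and to suprema over initial data. The first lemma is a PDE version of their estimate on strips.

\begin{lemma}\label{lem:slab}
Let $H,\widehat H$ be deterministic and satisfy {\rm(H1)--(H3)}, and let $H$ satisfy {\rm(O)}. Assume that $|H-\widehat H|\le m$, and that $H=\widehat H$ unless $r\le\langle x,e\rangle\le r'$. Then the corresponding solutions $u,\widehat u$ with the same Lipschitz datum satisfy $|u-\widehat u|\le m(r'-r)/\delta$.
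\end{lemma}

\begin{proof}
Given $\gamma>m(r'-r)/\delta$, take a nondecreasing $\vartheta\in C^1(\R)$ with $0\le\vartheta\le\gamma$ and $\vartheta'\ge m/\delta$ on $[r,r']$. Evaluating $\vartheta$ at $\langle x,e\rangle$, we get from (O) that
\[
H(x,p+\vartheta'e)\le\widehat H(x,p)\le H(x,p-\vartheta'e).
\]
So $\widehat u+\vartheta$ is a subsolution and $\widehat u-\vartheta$ is a supersolution for $H$. By comparison, $|u-\widehat u|\le\gamma$.
\end{proof}

\begin{prop}\label{prop:conc}
Let $H\in\Hor(\beta,\delta,\rho)$ and $N\ge1$. Let $Z$ be either $S_Ng(0)$, for a deterministic Lipschitz function $g$, or $\mathcal E_N$, for a deterministic $\ol H$ satisfying {\rm(H1)--(H2)}. Then, with $C=C(\beta,\delta,\rho)$,
\[
\PP\big(|Z-\EE Z|\ge C\lambda\sqrt N\big)\le2\exp(-\lambda^2)\qquad\text{for all }\lambda\ge0.
\]
\end{prop}

\begin{proof}
By (P2) and Lemma~\ref{lem:cone}, the supremum defining $\mathcal E_N$ can be restricted to a fixed countable set of triples $(g,t,x)$. So, by (P3), $Z$ is a bounded random variable determined by the values of $H$ for $|x|\le(1+\beta)N$. With $n\coloneqq\lceil(1+\beta)N/\rho\rceil+1$, the martingale $Z_k\coloneqq\EE[Z\mid\F_{k\rho}]$ thus satisfies $Z_{-n}=\EE Z$ and $Z_n=Z$.

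Fix $k$. Define $\widehat H\coloneqq H$ outside the slab $\{k\rho<\langle x,e\rangle<(k+2)\rho\}$. Inside the slab, define $\widehat H(\cdot,p)$ by affine interpolation along the segments parallel to $e$. Then $\widehat H$ satisfies (H1)--(H3) with constant $2\beta$, and $|H-\widehat H|\le2\beta\rho$. By Lemma~\ref{lem:slab}, the variable $\widehat Z$ computed from $\widehat H$ satisfies $|Z-\widehat Z|\le4\beta\rho^2/\delta$.

Now $\widehat Z$ is measurable with respect to $\F_{k\rho}\vee\G_{(k+2)\rho}$, and $\G_{(k+2)\rho}$ is independent of $\F_{(k+1)\rho}$. Hence $\EE[\widehat Z\mid\F_{(k+1)\rho}]=\EE[\widehat Z\mid\F_{k\rho}]$, and so $|Z_{k+1}-Z_k|\le8\beta\rho^2/\delta$. Azuma's inequality concludes the proof.
\end{proof}

We shall also use the following maximal inequality.

\begin{lemma}\label{lem:max}
Let $(\mathcal A_k)_{k\in\mathbb Z}$ be a filtration and let $m\ge1$ be an integer. Suppose that $\zeta_k\in L^2$ is $\mathcal A_k$-measurable and that $\EE[\zeta_k\mid\mathcal A_{k-m}]=0$, for $0\le k<n$. Then
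\[
\EE\max_{j\le n}\Big|\sum_{k<j}\zeta_k\Big|^2\le4m\sum_{k<n}\EE\zeta_k^2.
\]
\end{lemma}

\begin{proof}
The partial sums along each residue class modulo $m$ form a martingale. Apply Doob's $L^2$ inequality to each class, and the Cauchy--Schwarz inequality to the sum over the classes.
\end{proof}

\section{Proof of the convergence rates}\label{sec:upper}

Throughout this section $H\in\Hor(\beta,\delta,\rho)$, and $U_\theta(t)\coloneqq\EE u_\theta(t,0)$. In view of Proposition~\ref{prop:conc}, our task is to bound $\EE\mathcal E_N$.

\subsection{The estimate in arbitrary dimension}
The next statement is proved as in \cite{DSZ,GZ}, keeping track of uniformity in $\theta$.

\begin{prop}\label{prop:linear}
The limit $\ol H(\theta)\coloneqq-\lim_{k\to\infty}2^{-k}U_\theta(2^k)$ exists and satisfies {\rm(H1)--(H2)}. If $\tau\in[2,N]$ is a power of $2$, then $\EE\mathcal L_{\tau,N}\le C\sqrt{\tau\ln N}$.
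\end{prop}

\begin{proof}
The function $u_\theta$ is the solution for the Hamiltonian $H(x,\theta+p)$ with zero datum. By comparison,
\begin{equation}\label{lip}
|u_\theta(t,x)|\le\beta(1+|\theta|)t,\qquad|u_\theta(t,x)-u_{\theta'}(t,x')|\le\beta t\big(|\theta-\theta'|+|x-x'|\big).
\end{equation}
For $2\le t\le N$, let $O_{t,N}$ be the supremum of $|u_\theta(t,x)-U_\theta(t)|$ over $|\theta|\le L$ and $|x|\le(1+\beta)N$. By \eqref{lip}, it exceeds by at most $C$ the maximum over an $N^{-1}$-net with at most $CN^{3d}$ points. By stationarity and Proposition~\ref{prop:conc}, each term of this maximum has Gaussian tails at scale $C\sqrt t$. A union bound gives
\begin{equation}\label{osc}
\EE O_{t,N}\le C\sqrt{t\ln N}.
\end{equation}
Let $|\theta|\le L$. The semigroup property and Lemma~\ref{lem:cone} yield $|u_\theta(2t,0)-u_\theta(t,0)-U_\theta(t)|\le O_{t,t}$. Taking expectations,
\[
\Big|\frac{U_\theta(2t)}{2t}-\frac{U_\theta(t)}t\Big|\le C\sqrt{\frac{\ln t}t}.
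\]
Summing over $t=\tau,2\tau,4\tau,\dots$ shows that the limit exists and that $|U_\theta(\tau)+\tau\ol H(\theta)|\le C\sqrt{\tau\ln\tau}$. With \eqref{osc}, this bounds $\EE\mathcal L_{\tau,N}$. As $L$ is arbitrary, $\ol H$ is defined on all of $\R^d$, and (H1)--(H2) follow from \eqref{lip}.
\end{proof}

For $N\ge8$, apply Propositions~\ref{prop:transfer} and~\ref{prop:linear} with $\tau$ a power of $2$ in $[\frac12\sqrt{N\ln N},\sqrt{N\ln N}]$. For smaller $N$ use $\mathcal E_N\le2L'N$. This gives
\begin{equation}\label{mean2}
\EE\mathcal E_N\le CN^{3/4}(\ln N)^{1/4}\qquad\text{for all }N\ge2.
\end{equation}

\subsection{The estimate in dimension one}
Let $J$ be the interval of Section~\ref{sec:red1}. We equip the Sobolev space $W^{1,2}(J)$ with the scalar product
\[
(v,v')_*\coloneqq v(\min J)\,v'(\min J)+\int_J\partial_Ev\;\partial_Ev'\,dE.
\]
Its norm satisfies $\|v\|_\infty\le C\|v\|_*$. We denote by $\cav v$ the least concave majorant of $v$ on $J$.

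\begin{lemma}\label{lem:cav}
If $v,\phi$ are Lipschitz on $J$ and $\phi$ is concave, then $\|\cav v-\phi\|_*\le\|v-\phi\|_*$.
\end{lemma}

\begin{proof}
The function $\hat v\coloneqq\cav v$ is Lipschitz, agrees with $v$ on $\partial J$, and is locally affine on $\{\hat v>v\}$. Since $\phi''$ is a nonpositive measure, integration by parts gives
\[
(v-\hat v,\phi)_*=\int_J(\hat v-v)\,\phi''(dE)\le0,
\]
with equality for $\phi=\hat v$. Thus $(v-\hat v,\hat v-\phi)_*\ge0$. Now expand $\|(v-\hat v)+(\hat v-\phi)\|_*^2$.
\end{proof}

\begin{prop}\label{prop:mean1}
If $d=1$, then $\EE\mathcal E_N\le C\sqrt N$ for all $N\ge2$.
\end{prop}

\begin{proof}
After a reflection we may assume $e=1$. The function $P(x,E)$ of Section~\ref{sec:red1} is stationary and $(\beta/\delta)$-Lipschitz in $x$. Its difference quotients in $E$ lie in $[1/\beta,1/\delta]$, and $P(x,-\beta)\le0\le P(x,\beta)$. Put $\ol P(E)\coloneqq\EE P(0,E)$ and $\widetilde H\coloneqq-\ol P^{\,-1}$. Then $\widetilde H$ satisfies (H1), (H2) and (O). It suffices to prove the estimate with $\widetilde H$ in place of $\ol H$, because applying it to linear data then gives $\widetilde H=\ol H$. Note that $\xi(x,\cdot)=P(x,\cdot)-\ol P$ is a centered random element of $W^{1,2}(J)$ with $\|\xi(x,\cdot)\|_*\le C$.

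Let $m\coloneqq\lceil N\rceil$, $h\coloneqq\rho/m$, $x_k\coloneqq X+h-kh$ and $\xi_k\coloneqq\xi(x_k,\cdot)$. Let $n$ be the first index with $x_n\le-X-h$, so that $nh\le CN$. Define
\[
w_k\coloneqq0\quad\text{for }k\le0,\qquad w_{k+1}\coloneqq\cav(w_k-h\xi_k)\quad\text{for }0\le k<n.
\]
Lemma~\ref{lem:cav} with $\phi=w_k$ gives $\|w_{k+1}-w_k\|_*\le Ch$, and hence $\|w_k-w_{k-m}\|_*\le C$. The same lemma with $\phi=0$ then gives
\[
\|w_{k+1}\|_*^2\le\|w_k-h\xi_k\|_*^2\le\|w_k\|_*^2+\zeta_k+Ch,\qquad\zeta_k\coloneqq-2h\,(w_{k-m},\xi_k)_*.
\]
Set $\mathcal A_k\coloneqq\G_{x_k}$. Then $w_k$ and $\zeta_k$ are $\mathcal A_k$-measurable, and $\xi_k$ is independent of $\mathcal A_{k-m}$ by (FR). So $\EE[\zeta_k\mid\mathcal A_{k-m}]=0$. It follows first that $\EE\|w_k\|_*^2\le CN$, and then that $\EE\zeta_k^2\le Ch^2N$. By Lemma~\ref{lem:max},
\begin{equation}\label{wk}
\EE\max_{k\le n}\|w_k\|_*^2\le Cnh+C\big(mn\,h^2N\big)^{1/2}\le CN.
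\end{equation}

Let $\tilde w(x,E)$ be the piecewise affine interpolation in $x$ of the values $\tilde w(x_k,\cdot)=w_k$. It is concave in $E$. On $(x_{k+1},x_k)$ we have $\partial_x\tilde w=(w_k-w_{k+1})/h\le\xi_k$. Since $\xi$ is $(\beta/\delta)$-Lipschitz in $x$, the function
\[
w(x,E)\coloneqq\frac1{2h}\int_{x-h}^{x+h}\tilde w(y,E)\,dy-E^2-\frac{3\beta h}\delta\,x
\]
satisfies the hypotheses of Proposition~\ref{prop:red1}. As $hX\le C$, we have $\|w\|_\infty\le C(1+\max_k\|w_k\|_*)$. By \eqref{wk}, the supremum of $S_tg-\ol S_tg$ in that proposition has expectation at most $C\sqrt N$. The substitution \eqref{flip} changes $P(x,E)$ into $-P(x,-E)$ and $\widetilde H(p)$ into $-\widetilde H(-p)$, so the opposite bound follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}
By Proposition~\ref{prop:conc}, $\mathcal E_N<\EE\mathcal E_N+C\lambda\sqrt N$ with probability at least $1-2\exp(-\lambda^2)$. Estimate \eqref{main} now follows from \eqref{scaling}, together with \eqref{mean2} or Proposition~\ref{prop:mean1}.

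For the almost sure bounds, take $N=2^j$ and $\lambda=\sqrt{2\ln j}$, apply the Borel--Cantelli lemma, and use that $\mathcal E_N$ is nondecreasing in $N$. Finally, intersect the resulting events over $L,R\in\N$. A uniformly continuous function on $\R^d$ is a uniform limit of Lipschitz functions, so the last assertion follows by comparison.\qed

\section{Proof of the lower bounds}\label{sec:lower}

In this section the constants depend only on $d$.

\subsection{The environment}
Take a Poisson process of unit intensity in $\R^d$, and mark its points with independent uniform signs $\sigma_X$. Let $\mathcal X$ be the set of its points having no other point within distance $1/4$. Fix a smooth $V_0\ge0$ supported in $\{|x|<1/8\}$, with $V_0(0)>0$, $V_0\le1/8$ and $|DV_0|\le1$. Define
\[
V(x)\coloneqq\sum_{X\in\mathcal X}\sigma_XV_0(x-X).
\]
The summands have disjoint supports. So $|V|\le1/8$, $|DV|\le1$, and each derivative of $V$ has a deterministic bound. The field $V$ is stationary, has range of dependence less than $1$, and has the same law as $-V$.

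For $d\ge2$ and a given $N>0$, put $W(s,y)\coloneqq V(N-s,y,0,\dots,0)$. Given integers $T\ge1$ and $j\ge0$, let $W_j(r,y)\coloneqq W(jT+r,y)$. For $y',y\in[0,1]$ we define
\begin{gather*}
I_j(y',y)\coloneqq\int_0^TW_j\Big(r,y'+(y-y')\frac rT\Big)\,dr,\qquad\Gamma_j(y)\coloneqq I_j(0,y)+I_{j+1}(y,0),\\
D_j\coloneqq\max\Big\{\Big|\int_0^s\partial_y^iW_j\Big(r,y+\frac{\mu r}T\Big)\,dr\Big|:\ i\in\{0,1\},\ s\in[0,T],\ y\in[0,1],\ |\mu|\le1\Big\}.
\end{gather*}
Then
\begin{equation}\label{ID}
|I_j|\le D_j,\qquad|\partial_yI_j(y',y)|\le2D_j,
\end{equation}
where the second bound follows by an integration by parts in $r$.

\begin{lemma}\label{lem:V}
There are $c_0,C_0>0$ such that, for all $N,T,j$,
\[
\EE D_j^2\le C_0^2\,T,\qquad\EE\max\{\Gamma_j(0),\Gamma_j(1)\}\ge8c_0\sqrt T.
\]
\end{lemma}

\begin{proof}
We use the embedding of $W^{2,2}$ into $L^\infty$ on the rectangle of parameters $(y,\mu)$. It bounds $D_j^2$ by a constant times a finite sum of integrals over $(y,\mu)$ of
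\[
\max_{s\le T}\Big|\int_0^s\Big(\frac rT\Big)^l\partial_y^iW_j\Big(r,y+\frac{\mu r}T\Big)\,dr\Big|^2,\qquad l\le2,\ i\le3.
\]
For fixed $(y,\mu)$, the integrals in $r$ over consecutive unit intervals are bounded and centered, and they satisfy the hypotheses of Lemma~\ref{lem:max} with $m=2$. So each such maximum has expectation at most $CT$. This proves the first bound.

The variables $\Gamma_j(0)$ and $\Gamma_j(1)$ are centered, so the expectation of their maximum is $\frac12\EE|\Gamma_j(0)-\Gamma_j(1)|$. They are the integrals of $V$ along the paths
\[
\pi_0(r)\coloneqq(N-jT-r)e_1,\qquad\pi_1(r)\coloneqq\pi_0(r)+\big(1-|1-r/T|\big)e_2,\qquad0\le r\le2T.
\]
Their difference is $\sum_X\sigma_X\gamma_X$, where $\gamma_X\coloneqq\int_0^{2T}\big(V_0(\pi_0(r)-X)-V_0(\pi_1(r)-X)\big)\,dr$.

Choose $0<r_0<1/16$ such that $V_0\ge V_0(0)/2$ on $\{|x|\le2r_0\}$. Let $Q$ be the number of points of $\mathcal X$ within distance $r_0$ of $\pi_0([T/2,3T/2])$. The bump centered at such a point misses $\pi_1$, so $\gamma_X\ge r_0V_0(0)$. Since $\mathcal X$ is separated and has positive intensity, $Q\le CT$ and $\EE Q\ge cT$. Khintchine's inequality, applied conditionally on $\mathcal X$, gives
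\[
\EE\Big|\sum_X\sigma_X\gamma_X\Big|\ge c\,\EE\sqrt Q\ge c\,\frac{\EE Q}{\sqrt{CT}}\ge c\sqrt T.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:1d}
For $d=1$, take $H(x,p)=-p-V(x)$ and $g=0$. Then $\ol u=0$ and $u^\eps(1,0)=\eps\int_0^{1/\eps}V$. The last argument gives $\EE|u^\eps(1,0)|\ge c\sqrt\eps$, so the rate $r_1$ is optimal.
\end{remark}

\subsection{The Hamiltonians}
Call $\Phi\colon\R^2\to\R$ \emph{admissible} if $|\Phi|\le1/8$ and if $\Phi(E,q)$ is $\frac12$-Lipschitz in $E$, $1$-Lipschitz in $q$, and odd in $q$. The map $E\mapsto E-\Phi(E,p_2)$ is then an increasing bijection of $\R$. We may therefore define $G$ and $H_\Phi$ by
\begin{equation}\label{defH}
G(p_1,p_2)=p_1+\Phi\big(G(p_1,p_2),p_2\big),\qquad H_\Phi(x,p)\coloneqq-G\big(p_1+V(x),p_2\big).
\end{equation}
The difference quotients of $G$ lie in $[2/3,2]$ for $p_1$, and in $[-2,2]$ for $p_2$. Also $|H_\Phi+p_1|\le1/4$. Hence $H_\Phi\in\Hor(3,2/3,1)$ with $e=e_1$. By construction,
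\begin{equation}\label{level}
E+H_\Phi(x,p)\ge0\iff E\ge p_1+V(x)+\Phi(E,p_2).
\end{equation}

Since $H_\Phi$ does not involve $p_3,\dots,p_d$, the equation can be solved separately on each plane where $(x_3,\dots,x_d)$ is constant. Indeed, the function so obtained is continuous by comparison, and it is a solution in $\R^d$ because test functions restrict to these planes. Below we only need values of solutions at the origin, which also determine $\ol H(Ee_1)$. We thus work in the plane through the origin, and treat $V$ as a stationary field on $\R^2$.

\begin{lemma}\label{lem:legendre}
Let $\Phi$ be admissible, and let $u$ be the solution for $H_\Phi$ with $\eps=1$ and datum $|x_1-N|$. For $s\ge0$, $y\in\R$ and $|E|\le1/4$, set
\[
\psi(s,y,E)\coloneqq\inf_{t\ge0}\big\{u(t,N-s,y)-E(t-s)\big\}.
\]
The infimum is attained in $[s/2,2s]$. The function $\psi$ is continuous, concave in $E$, and zero for $s=0$. For each $E$, it is a supersolution of
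\begin{equation}\label{stat}
\partial_s\psi-W(s,y)-\Phi(E,\partial_y\psi)=0\qquad\text{in }(0,+\infty)\times\R.
\end{equation}
\end{lemma}

\begin{proof}
Since $|H_\Phi+p_1|\le1/4$, comparison gives $\big|u(t,N-s,y)-|t-s|\big|\le t/4$. The quantity to be minimized is thus at least $\frac34|t-s|-\frac t4$, and it is at most $\frac s4$ when $t=s$. So only those $t$ with $3|t-s|\le t+s$ matter, that is, $t\in[s/2,2s]$. Continuity and the value at $s=0$ follow. Concavity holds because $\psi$ is an infimum of affine functions of $E$.

Let a $C^1$ function $\varphi$ touch $\psi(\cdot,\cdot,E)$ from below at $(s_0,y_0)$, with $s_0>0$, and let $t_0>0$ be a minimizer there. Then $\varphi(N-x_1,x_2)+E(t+x_1-N)$ touches $u$ from below at $(t_0,N-s_0,y_0)$. By \eqref{level}, $E\ge E-\partial_s\varphi+W+\Phi(E,\partial_y\varphi)$ at $(s_0,y_0)$, as required.
\end{proof}

The next proposition expresses that nothing is gained at a fixed energy.

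\begin{prop}\label{prop:eff}
For every admissible $\Phi$, the effective Hamiltonian of $H_\Phi$ satisfies $E+\ol H(Ee_1)\ge0$ for all $E\in\R$. Consequently, $\ol u(1,0)\le0$ for the datum $g(x)=|x_1-1|$.
\end{prop}

\begin{proof}
Fix $E$. The function $(E',q)\mapsto\Phi(E,q)$ is admissible, and its Hamiltonian is
\[
H^\circ(x,p)=-p_1-V(x)-\Phi(E,p_2).
\]
As $\Phi$ is odd in $q$, the substitution \eqref{flip} only changes $V$ into $-V$, so it preserves the law of $H^\circ$. The solution with zero datum is therefore centered, and the effective Hamiltonian of $H^\circ$ vanishes at $0$. Since $H^\circ(x,p+se_1)=H^\circ(x,p)-s$, it equals $-s$ at $se_1$. Hence the effective solution for $H^\circ$ with datum $|x_1-N|$ is $|t+x_1-N|$.

Let $\psi^\circ$ be the function of Lemma~\ref{lem:legendre} for $H^\circ$, and let $\mathcal E^\circ$ be the homogenization error of $H^\circ$ for $L=1$. For $|x|\le N$ the minimizing times are at most $4N$, so $|\psi^\circ(N-x_1,x_2,0)|\le\mathcal E^\circ_{4N}$. Moreover, $\psi^\circ(\cdot,\cdot,0)$ is a supersolution of \eqref{stat} for the original $\Phi$ and our fixed $E$. By \eqref{level}, the function $E(t+x_1)+\psi^\circ(N-x_1,x_2,0)$ is a supersolution for $H_\Phi$ in $\{x_1<N\}$. Lemma~\ref{lem:cone}, in the cone with apex $(N/3,0)$ and base $\{|x|\le N\}$, yields for $H_\Phi$
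\[
u_{Ee_1}(N/3,0)\le EN/3+2\,\mathcal E^\circ_{4N}.
\]
By \eqref{mean2}, $\EE\mathcal E^\circ_{4N}=o(N)$. Taking expectations with $N=3\cdot2^k\to\infty$, we get $-\ol H(Ee_1)\le E$. It follows that $|t+x_1-1|$ is a supersolution of \eqref{eff}, and it vanishes at $(1,0)$.
\end{proof}

We now choose $\Phi$. With the constants of Lemma~\ref{lem:V}, let $\kappa\coloneqq2C_0^2/c_0$ and $c_1\coloneqq c_0/(8C_0)$. For $k\ge1$ set
\[
T_k\coloneqq4^k,\qquad M_k\coloneqq\kappa2^k,\qquad\eta_k\coloneqq8\pi\kappa2^{-k},\qquad\chi_k(q)\coloneqq\max\{-2M_k,\min\{q,2M_k\}\}.
\]
Let $(n_k)_{k\ge1}$ be nonnegative integers such that
\begin{equation}\label{budget}
\sum_{k\ge1}n_k\eta_k\le\frac14.
\end{equation}
Let $J_1,J_2,\ldots\subset[0,1/4]$ be consecutive closed intervals of lengths $n_k\eta_k$. Define
\begin{equation}\label{Phi}
\Phi(E,q)\coloneqq\sin\Big(2\pi\,\frac{E-\min J_k}{\eta_k}\Big)\,\frac{\chi_k(q)}{T_k}\quad\text{if }E\in J_k,\qquad\Phi(E,q)\coloneqq0\quad\text{if }E\notin\bigcup_kJ_k.
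\end{equation}
The sine vanishes at the endpoints and at the midpoint of $J_k$. We have $2M_k/T_k=\eta_k/(4\pi)$, and $\eta_k\le1/4$ whenever $n_k\ge1$. It follows that $\Phi$ is admissible.

\subsection{The gain from switching energies}
For the Hamiltonian given by \eqref{defH} and \eqref{Phi}, let $Z_N\coloneqq S_N(|x_1-N|)(0)$.

\begin{prop}\label{prop:gain}
If $2\cdot4^k\le N\le c_1n_k^2\,4^k$, then $\EE Z_N\ge c_0\,2^{-k}N$.
\end{prop}

\begin{proof}
We drop the index $k$ from $T,M,\eta,\chi,n,J$. Let $E_0$ be the midpoint of $J$, and let $\psi$ be as in Lemma~\ref{lem:legendre}. If $\Phi(E,\cdot)=0$, then \eqref{stat} and Lemma~\ref{lem:cone}, with $\Lambda\to0^+$, give
\begin{equation}\label{rest}
\psi(s',y,E)\ge\psi(s,y,E)+\int_s^{s'}W(r,y)\,dr\qquad\text{for }0\le s\le s'.
\end{equation}

\emph{Step 1: one block at a fixed energy.} Let $y',y\in[0,1]$ and $\mu\coloneqq y'-y$, and let $E\in J$ satisfy $\Phi(E,\cdot)=\mu\chi/T$. Suppose that $\psi(jT,z,E)\ge\alpha-M|z-y'|$ for some $\alpha\in\R$ and all $z\in[0,1]$. We claim that
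\begin{equation}\label{block}
\psi\big((j+1)T,y,E\big)\ge\alpha+I_j(y',y)-(D_j-M)_+.
\end{equation}
For $\mu=0$ this follows from \eqref{rest}. Otherwise, let $\Delta$ be the triangle in the $(s,z)$-plane with vertices $(0,y)$, $(0,y')$, $(T,y)$. On $\Delta$ define
\[
v(s,z)\coloneqq\alpha+M\sgn(\mu)\Big(z+\frac{\mu s}T-y'\Big)+\int_0^sW_j\Big(r,z+\frac{\mu(s-r)}T\Big)\,dr-\frac sT(D_j-M)_+.
\]
In $\Delta$ we have $z+\mu s/T\in[0,1]$. So $|\partial_zv|\le M+D_j$, and hence $|\partial_zv-\chi(\partial_zv)|\le(D_j-M)_+$. As $|\mu|\le1$,
\[
\partial_sv=W_j+\frac\mu T\,\partial_zv-\frac{(D_j-M)_+}T\le W_j+\frac\mu T\,\chi(\partial_zv).
\]
Thus $v$ is a subsolution of the equation of which $\psi(jT+\cdot,\cdot,E)$ is a supersolution. On the base of $\Delta$ we have $v(0,z)=\alpha-M|z-y'|\le\psi(jT,z,E)$.

In the variable $z+\mu s/(2T)$, the nonlinearity becomes $\frac\mu T(\chi(q)-\frac q2)$, whose Lipschitz constant is $\Lambda=|\mu|/(2T)$. In the same variable, $\Delta$ becomes exactly the cone of Lemma~\ref{lem:cone} for this $\Lambda$. That lemma gives $\psi((j+1)T,y,E)\ge v(T,y)$, which is \eqref{block}.
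\smallskip

\emph{Step 2: changing the energy between blocks.} Let $\nu$ be the largest even integer with $\nu T\le N$, so that $N/(2T)\le\nu\le c_1n^2$. Put
\[
\Sigma\coloneqq\sum_{j<\nu}D_j,\qquad a\coloneqq\frac{8\Sigma}{n^2\eta^2}.
\]
Note that $a(E-E_0)^2=2\Sigma$ at the endpoints of $J$. Given any $y_0,\dots,y_\nu\in[0,1]$, define $\alpha_0\coloneqq0$ and
\[
\alpha_{j+1}\coloneqq\alpha_j+I_j(y_j,y_{j+1})-2(2D_j-M)_+-a\eta^2.
\]
We prove by induction on $j\le\nu$ that, for every realization of $V$,
\begin{equation}\label{induction}
\psi(jT,y,E)\ge\alpha_j-M|y-y_j|-a(E-E_0)^2\qquad\text{for all }y\in[0,1],\ E\in J.
\end{equation}
This is clear for $j=0$. Assume it for some $j<\nu$, fix $y\in[0,1]$, and set
\[
\alpha'\coloneqq\alpha_j+I_j(y_j,y)-(D_j-M)_+.
\]
By \eqref{ID}, $\alpha'\le\Sigma$. Consider the inequality
\begin{equation}\label{nodes}
\psi\big((j+1)T,y,E\big)\ge\alpha'-a(E-E_0)^2.
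\end{equation}
By Step 1, it holds at every $E\in J$ at which the sine in \eqref{Phi} equals $y_j-y$. It also holds at the endpoints of $J$: there the left-hand side is at least $-\Sigma$, by \eqref{rest} and \eqref{ID}, and the right-hand side is at most $-\Sigma$.

These points divide $J$ into intervals of length at most $\eta$. On each of them, the concave function $\psi((j+1)T,y,\cdot)$ lies above the chord of the parabola in \eqref{nodes}. The parabola exceeds this chord by at most $a\eta^2/4$. So \eqref{nodes} holds on all of $J$ once $a\eta^2$ is subtracted from its right-hand side. Finally, \eqref{ID} and $|y-y_{j+1}|\le1$ give
\[
I_j(y_j,y)\ge I_j(y_j,y_{j+1})-M|y-y_{j+1}|-(2D_j-M)_+.
\]
This proves \eqref{induction} for $j+1$.
\smallskip

\emph{Step 3: choice of the path.} Since Step 2 is pathwise, the points $y_j$ may depend on $V$. For even $j$ take $y_j\coloneqq0$, and let $y_{j+1}\in\{0,1\}$ maximize $\Gamma_j$. Choosing $t=s=N$ in the definition of $\psi$, and then using \eqref{rest} and \eqref{induction} at $E_0$, we find
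\[
Z_N\ge\psi(N,0,E_0)\ge\alpha_\nu+\int_{\nu T}^NW(r,0)\,dr.
\]
The integral is centered. By Lemma~\ref{lem:V}, the inequality $(r-M)_+\le r^2/(4M)$, and the choice of $\kappa$ and $c_1$,
\begin{gather*}
\EE\sum_{j<\nu}I_j(y_j,y_{j+1})\ge4c_0\nu\sqrt T,\\
\EE\big[2(2D_j-M)_+\big]\le\frac{2C_0^2T}M=c_0\sqrt T,\qquad\EE\big[a\eta^2\big]\le\frac{8\nu C_0\sqrt T}{n^2}\le c_0\sqrt T.
\end{gather*}
Therefore $\EE Z_N\ge2c_0\nu\sqrt T\ge c_0N/\sqrt T$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}
We take $H=H_\Phi$, with $\Phi$ as in \eqref{Phi}. The assertion on the game representation is proved in Appendix~\ref{app:game}. With $N\coloneqq1/\eps$, rescaling and Proposition~\ref{prop:eff} give
\[
u^\eps(1,0)-\ol u(1,0)\ge Z_N/N.
\]
It remains to choose $(n_k)$ subject to \eqref{budget}.

(i) Let $k$ be the least integer such that $N\le c_1\lfloor1/(4\eta_k)\rfloor^24^k$. Take $n_k\coloneqq\lfloor1/(4\eta_k)\rfloor$, and $n_l\coloneqq0$ for $l\ne k$. For large $N$, the numbers $2^k$ and $N^{1/4}$ are comparable, and in particular $2\cdot4^k\le N$. Proposition~\ref{prop:gain} yields $\EE Z_N\ge cN^{3/4}$. We conclude by Proposition~\ref{prop:conc}, with $\lambda$ a small multiple of $N^{1/4}$.

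(ii) Let $k_1<k_2<\dots$ be positive integers, to be chosen below. Set
\[
b_k\coloneqq\frac1{16k^2}+\sum_{i\ge1}2^{-i-3}\,\mathbf 1_{\{k=k_i\}},\qquad n_k\coloneqq\lfloor b_k/\eta_k\rfloor.
\]
Then \eqref{budget} holds. Given a large $N$, let $k$ be the least integer with $N\le c_1\lfloor1/(16k^2\eta_k)\rfloor^24^k$. Then $N$ is comparable to $16^k/k^4$, so $2^k$ is comparable to $N^{1/4}\ln N$. Proposition~\ref{prop:gain} gives
\begin{equation}\label{all}
\EE Z_N\ge cN^{3/4}/\ln N\qquad\text{for all large }N.
\end{equation}

Now choose each $k_i$ so large that $\eta_{k_i}\le2^{-i-3}$, that $c_1n_{k_i}^2\ge2$, and that $\varpi\le2^{-i}$ on $(0,4^{-k_i}]$. Let $N_i\coloneqq c_1n_{k_i}^24^{k_i}$. Since $n_{k_i}\ge c\,2^{k_i-i}$, we have $N_i\ge c\,4^{-i}16^{k_i}$. By Proposition~\ref{prop:gain},
\begin{equation}\label{some}
\EE Z_{N_i}\ge c\,2^{-i/2}N_i^{3/4}\ge c\,2^{i/2}\,\varpi(1/N_i)\,N_i^{3/4}.
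\end{equation}

By (P1) and (P2), the map $N\mapsto Z_N$ is Lipschitz with a deterministic constant. Proposition~\ref{prop:conc} and the Borel--Cantelli lemma along the integers then show that, almost surely, $|Z_N-\EE Z_N|\le N^{2/3}$ for all large real $N$. By \eqref{all}, eventually $Z_N\ge\frac12\EE Z_N$. The two assertions follow from \eqref{all} and \eqref{some}.\qed

\appendix

\section{PDE results}\label{app:pde}

Let $H$ be deterministic and satisfy (H1)--(H3). The following standard facts are proved in \cite[Appendix A]{DSZ}.
\begin{itemize}
\item[(P1)] For every uniformly continuous $g$, the equation $\partial_tu+H(x,Du)=0$ has a unique continuous solution $u(t,\cdot)=S_tg$ with datum $g$. If $v$ is a subsolution and $w$ is a supersolution, then $v-w\le\sup_{\R^d}(v-w)(0,\cdot)$.
\item[(P2)] If $\Lip(g)\le L$, then $S_tg$ is $\beta(1+L)$-Lipschitz in $t$ and $(L+\beta t)$-Lipschitz in $x$. It is $L$-Lipschitz in $x$ if $H$ does not depend on $x$.
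\end{itemize}
We also need the classical comparison principle in cones.

\begin{lemma}\label{lem:cone}
Let $F(t,x,p)$ be Lipschitz, and $\Lambda$-Lipschitz in $p$ for some $\Lambda>0$. Let $v,w$ be continuous on the cone $\{0\le t\le t_0,\ |x-x_0|\le\Lambda(t_0-t)\}$. Suppose that, in its interior, $v$ is a subsolution and $w$ is a supersolution of $\partial_tu+F(t,x,Du)=0$. Then
\[
(v-w)(t_0,x_0)\le\max_{|x-x_0|\le\Lambda t_0}(v-w)(0,x).
\]
\end{lemma}

\begin{proof}
A local doubling of variables shows that $z\coloneqq v-w$ is a subsolution of $\partial_tz-\Lambda|Dz|=0$ in the interior of the cone. See \cite[Appendix A.1]{DSZ}; Lipschitz dependence on $t$ only adds a term that vanishes in the limit. For small $\gamma>0$ consider
\[
\varphi(t,x)\coloneqq\gamma t+\frac\gamma{\Lambda(t_0-t)-(|x-x_0|^2+\gamma^2)^{1/2}}
\]
on the set where $t\ge0$ and the denominator is positive. There $\varphi\ge0$, $\partial_t\varphi-\Lambda|D\varphi|\ge\gamma$, and $\varphi$ blows up at the lateral boundary. So $z-\varphi$ attains its maximum, and does so at $t=0$. Let $\gamma\to0^+$ at a fixed interior point, and then let this point tend to $(t_0,x_0)$.
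\end{proof}

If $H'$ also satisfies (H1)--(H3) and $\Lip(g)\le L$, then (P2) and Lemma~\ref{lem:cone} give
\[
|S_tg(x)-S'_tg(x)|\le t\,\sup\big\{|H-H'|(y,p):|y-x|\le\beta t,\ |p|\le L+\beta t\big\}.
\]
This has the following consequence.
\begin{itemize}
\item[(P3)] For a random $H$, the variable $S_tg(x)$ is measurable with respect to the values $H(y,p)$ with $|y-x|\le\beta t$ and $p\in\R^d$.
\end{itemize}

\section{The examples as differential games}\label{app:game}

Let $\Phi$ be given by \eqref{Phi}. We put $H_\Phi$ in the form \eqref{game}. The argument is a variant of the Evans--Souganidis representation of homogeneous Hamiltonians \cite[Section 5]{ES}, arranged so as to preserve the orientation.

For $\lambda>0$ let $\widehat\Phi(\lambda,E,q)\coloneqq\lambda\Phi(E/\lambda,q/\lambda)$, and let $\widehat\Phi(0,\cdot,\cdot)\coloneqq0$. Almost everywhere, each of $|\Phi|$, $|E\,\partial_E\Phi|$ and $|q\,\partial_q\Phi|$ is at most $1/8$. So $\widehat\Phi$ is $1$-Lipschitz in $\lambda$, as well as $\frac12$-Lipschitz in $E$ and $1$-Lipschitz in $q$. For $P=(\lambda,p_1,p_2)$ in $\Pi\coloneqq[0,+\infty)\times\R^2$, define $\widehat G(P)$ by $\widehat G=p_1+\widehat\Phi(\lambda,\widehat G,p_2)$. Then $\widehat G$ is positively $1$-homogeneous and $\widehat G(1,\cdot)=G$. Changing one coordinate at a time, we see that for all $P,P'\in\Pi$ there is a vector
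\[
k=(k_0,k_1,k_2)\in\mathcal K\coloneqq[-2,2]\times[2/3,2]\times[-2,2]\quad\text{with}\quad\widehat G(P)-\widehat G(P')=\langle k,P-P'\rangle.
\]
Given $P,b\in\Pi$, apply this to the points $sP$ and $(1-s)b$. We obtain
\[
\min_{s\in[0,1]}\ \max_{k\in\mathcal K}\Big\{s\big(\langle k,P\rangle-\widehat G(P)\big)+(1-s)\big(\widehat G(b)-\langle k,b\rangle\big)\Big\}\ge0.
\]
By the minimax theorem,
\begin{equation}\label{sep}
\text{some }k\in\mathcal K\text{ satisfies both }\langle k,P\rangle\ge\widehat G(P)\text{ and }\langle k,b\rangle\le\widehat G(b).
\end{equation}

Let $B\coloneqq\Pi\cap\mathbb S^2$, and let $A\subset\R^3$ be the closed ball with center $(0,20,0)$ and radius $59/3$. This ball contains $\mathcal K$ in its interior and lies in $\{k_1\ge1/3\}$. For $b\in B$, let $z(b)$ be the minimizer of $\langle\cdot,b\rangle$ on $A$. By \eqref{sep}, $\langle z(b),b\rangle<\widehat G(b)$. Hence
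\[
k(a,b)\coloneqq z(b)+\frac{\widehat G(b)-\langle z(b),b\rangle}{\max\{\widehat G(b),\langle a,b\rangle\}-\langle z(b),b\rangle}\,\big(a-z(b)\big)
\]
is a continuous map from $A\times B$ to $A$. It satisfies $\langle k(a,b),b\rangle\le\widehat G(b)$, and $k(a,b)=a$ whenever $\langle a,b\rangle\le\widehat G(b)$.

Let $P\in\Pi\setminus\{0\}$. By \eqref{sep}, $\max_a\langle k(a,b),P\rangle\ge\widehat G(P)$ for every $b\in B$, and equality holds for $b=P/|P|$. Therefore $\widehat G(P)=\min_b\max_a\langle k(a,b),P\rangle$. Taking $P=(1,p_1+V(x),p_2)$, we obtain \eqref{game} for $H_\Phi$ with
\[
\ell(x,a,b)\coloneqq k_0(a,b)+k_1(a,b)V(x),\qquad f(a,b)\coloneqq\big(k_1(a,b),k_2(a,b),0,\dots,0\big).
\]
Since $k$ takes its values in $A$, these functions have all the properties stated in Theorem~\ref{thm:lower}.\qed

\end{document}
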